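\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\okbar}{\mathcal{O}_{\bar{K}}}
\newcommand{\okey}{\mathcal{O}_K}
\newcommand{\oel}{\mathcal{O}_L}
\newcommand{\oc}{\mathcal{O}_{\mathbb{C}}}
\newcommand{\Acrys}{A_{\mathrm{crys}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
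\newcommand{\OcXsep}{\mathcal{O}_{\mathcal{X}^{\mathrm{sep}}}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SGm}{\mathfrak{M}}
\newcommand{\SGn}{\mathfrak{N}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\ModSGf}{\mathrm{Mod}_{/\mathfrak{S}_1}^{1,\phi}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[A short proof of the ramification correspondence]{A short proof of the ramification correspondence for finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discrete valuation field of characteristic zero with perfect residue field $k$ of characteristic $p>2$. A Kisin module killed by $p$ defines one finite flat group scheme over $\okey$ and another over $k[[u]]$, and Hattori proved that the two have the same upper and lower ramification subgroups. In this paper, we give a short proof of his theorem by reducing it to group schemes of order $p$. The proof needs no duality theory, and it uses neither Breuil's explicit equations nor the faithfulness of the crystalline Dieudonn\'e functor over truncated valuation rings.
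\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be a perfect field of characteristic $p>2$, put $W=W(k)$, and let $K$ be a totally ramified extension of $W[1/p]$ of finite degree $e$, with algebraic closure $\Kbar$. Choose a uniformizer $\pi=\pi_0$ of $K$ and elements $\pi_l\in\Kbar$ with $\pi_{l+1}^p=\pi_l$, and let $K_\infty$ be the field they generate over $K$. The field of norms construction (\cite{Wi}) identifies the absolute Galois group $G_{K_\infty}$ with that of $\cX=k((u))$.

Write $\phi$ for the $p$-th power map of $\SG_1=k[[u]]$. By a Kisin module over $\SG_1$ we mean a finite free $\SG_1$-module with a $\phi$-semilinear endomorphism, again written $\phi$, whose linearization has cokernel killed by $u^e$. These form a category $\ModSGf$. An object $\SGm$ gives rise to two finite flat commutative group schemes killed by $p$. One is the group scheme $\cG(\SGm)$ over $\okey$ provided by the classification of Breuil and Kisin (\cite{Br}, \cite{Ki}). The other is the group scheme $\cH(\SGm)=\Hom_{\SG_1,\phi}(\SGm,-)$ over $k[[u]]$. The classification comes with a natural $G_{K_\infty}$-equivariant isomorphism
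\[
\varepsilon:\cG(\SGm)(\okbar)\to\cH(\SGm)(\OcXsep).
\]
Each side carries a lower ramification filtration, defined by congruences, and an upper one, defined by Abbes-Saito and Abbes-Mokrane (\cite{AS}, \cite{AM}). They are indexed by the valuations for which $\pi$ and $u$ have value one. In this paper, we give a new proof of the following theorem of Hattori.

\begin{thm}[{\cite[Theorem 1.1]{Ha12}}]\label{main}
For every object $\SGm$ of $\ModSGf$, every $j\in\bQ_{>0}$ and every $i\in\bQ_{\geq 0}$, the map $\varepsilon$ restricts to isomorphisms of $G_{K_\infty}$-modules
\begin{align*}
\cG(\SGm)^j(\okbar)&\to\cH(\SGm)^j(\OcXsep),\\
\cG(\SGm)_i(\okbar)&\to\cH(\SGm)_i(\OcXsep).
\end{align*}
\end{thm}

We know of two earlier proofs, both due to Hattori. In \cite{Ha12}, the lower filtrations are compared by means of Breuil's equations for $\cG(\SGm)$. In \cite{Ha14}, these equations are replaced by the theorem of de Jong and Messing (\cite{dJM}) that the crystalline Dieudonn\'e functor is faithful, applied over truncated valuation rings. That paper also treats $p=2$ and the lower filtration of group schemes killed by $p^n$. Both proofs then need three more results to reach the upper filtrations: the duality between upper and lower ramification subgroups due to Tian and Fargues (\cite{Ti10}, \cite{Fa}), an analogue of it in equal characteristic, and the compatibility of the classification with Cartier duality.

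None of these results is used here. Besides the classification, which defines the objects in the theorem, we rely on the Oort-Tate list of group schemes of order $p$ and on the compatibility of upper ramification subgroups with quotients.

The idea is that the theorem is nearly formal when all points of $\cG(\SGm)$ are rational over $K$. The lower filtration is then detected by subgroups of order $p$, and the upper one by quotients of order $p$. The group schemes of order $p$ which occur form a finite chain, and an equivalence of categories has only one way to match two finite chains. To reach this case we must extend $K$. We show that $\SGm$, viewed as a lattice of functions on $\cG(\SGm)(\okbar)$ with values in Fontaine's ring $R$, is unaffected by such an extension. The reason is that the lattice is determined by its image modulo $u^e$, which can be read off from the definition of $\varepsilon$.

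Both steps have antecedents. Reduction to order $p$ by scheme-theoretic closure is a technique of Raynaud (\cite{Ra}). It was used, in one characteristic at a time, to prove the duality theorems above (\cite[Proposition 6]{Fa}, \cite[Theorem 3.3]{Ha12}). The invariance of the lattice is a mod $p$ form of a theorem of Liu on semi-stable representations (\cite[Subsection 3.2]{Liu}), and it is related to the classification over perfectoid rings due to Fargues and Lau (\cite{Lau}). We prove the case we need directly. The quotient of $\Acrys$ used for this also appears in \cite{Ha12}, and evaluating the Dieudonn\'e crystal on thickenings built from $R$ is the method of \cite{Ha14}.

\section{Review of Kisin modules and ramification subgroups}\label{review}

All group schemes are commutative. In this section, we fix notation and recall the classification and the two filtrations.

\subsection{The two group schemes of a Kisin module}

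Let $\bC$ be the completion of $\Kbar$ and put $R=\varprojlim_{x\mapsto x^p}\okbar/p\okbar$. We embed $\SG_1$ in $R$ by $u\mapsto\upi=(\pi_l)_l$. Then $\Frac(R)$ is the completion of an algebraic closure of $\cX$, with valuation ring $R$ (\cite{Wi}). The ideal $\fra=u^eR$ is the kernel of the first projection $R\to\okbar/p\okbar$. In particular, it depends only on $\Kbar$.

Let $m_1,\ldots,m_d$ be a basis of an object $\SGm$ of $\ModSGf$ and write $\phi(m_s)=\sum_r A_{rs}m_r$. Both $A$ and $u^eA^{-1}$ have entries in $\SG_1$. The functor $\cH(\SGm)$ sends an $\SG_1$-algebra $B$, equipped with its $p$-th power map, to $\Hom_{\SG_1,\phi}(\SGm,B)$. It is the subgroup scheme of $\mathbb{G}_a^d$ defined by
\begin{equation}\label{eqH}
X_s^p=\sum_{r=1}^d A_{rs}X_r\qquad(s=1,\ldots,d),
\end{equation}
so it is finite flat of order $p^d$ and generically \'etale. Thus
\[
T(\SGm)=\Hom_{\SG_1,\phi}(\SGm,R)=\cH(\SGm)(\OcXsep)
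\]
is an $\bF_p$-vector space of dimension $d$.

Put $\SG=W[[u]]$, with the Frobenius lift $\phi(u)=u^p$, and embed it in $W(R)$ by $u\mapsto[\upi]$. Let $S$ and $\Acrys$ be the $p$-adically completed divided power envelopes of the surjections $W[u]\to\okey$, $u\mapsto\pi$, and $\theta:W(R)\to\oc$. For a $p$-divisible group $\Gamma$ over $\okey$ with contravariant Dieudonn\'e crystal $\bD^*(\Gamma)$ (\cite{BBM}), put
\[
D(\Gamma)=\bD^*(\Gamma_{\oc})(\Acrys)=\Acrys\otimes_S\bD^*(\Gamma)(S).
\]
An element $t$ of the Tate module $T_p\Gamma$ is a homomorphism $\bQ_p/\bZ_p\to\Gamma_{\oc}$, and so it induces a linear map $t^*:D(\Gamma)\to\Acrys$. The module $D(\Gamma)$ and the maps $t^*$ depend only on $\Gamma_{\oc}$.

We use the classification as constructed by Kisin (\cite[Theorems 2.2.7 and 2.3.5, Proposition A.6]{Ki}, with \cite[Theorem 7]{Fal} for the Tate module). This construction is also recalled in \cite[Subsection 4.1]{Ha12}.

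\begin{thm}[Breuil-Kisin classification]\label{BK}
\leavevmode
\begin{enumerate}
\item To a $p$-divisible group $\Gamma$ over $\okey$ is attached, contravariantly, a finite free $\phi$-module $\SGm^*(\Gamma)$ over $\SG$ with natural isomorphisms
\[
S\otimes_{\phi,\SG}\SGm^*(\Gamma)\simeq\bD^*(\Gamma)(S),\qquad
\varepsilon:T_p\Gamma\to\Hom_{\SG,\phi}(\SGm^*(\Gamma),W(R)).
\]
On $D(\Gamma)=\Acrys\otimes_{\phi,\SG}\SGm^*(\Gamma)$ we have
\begin{equation}\label{eps1}
t^*(a\otimes m)=a\,\phi(\varepsilon(t)(m)).
\end{equation}
\item There is an anti-equivalence $\SGm^*(-)$, with quasi-inverse $\cG(-)$, from finite flat group schemes over $\okey$ killed by $p$ to $\ModSGf$, and a natural $G_{K_\infty}$-equivariant isomorphism $\varepsilon:\cG(\okbar)\to T(\SGm^*(\cG))$.
\item Every $\cG$ as in (2) is the kernel of an isogeny $\Gamma\to\Gamma'$ of $p$-divisible groups. For any such isogeny, $\SGm^*(\cG)$ is the cokernel of $\SGm^*(\Gamma')\to\SGm^*(\Gamma)$. If $t\in T_p\Gamma$ lifts $x\in\cG(\okbar)\subseteq\Gamma[p](\okbar)$ and $m\in\SGm^*(\Gamma)$ lifts $\bar m\in\SGm^*(\cG)$, then
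\begin{equation}\label{eps2}
\varepsilon(x)(\bar m)=\varepsilon(t)(m)\bmod p.
\end{equation}
\end{enumerate}
\end{thm}

The formulas (\ref{eps1}) and (\ref{eps2}) are the definition of $\varepsilon$. From now on, we identify $\cG(\SGm)(\okbar)$ with $T(\SGm)$ by this map.

\subsection{Ramification subgroups}

Let $F$ be a complete discrete valuation field of residue characteristic $p$, with uniformizer $\varpi$. Let $\Omega$ be the completion of an algebraic closure of $F$, and let $v$ be its valuation with $v(\varpi)=1$. Consider a finite flat generically \'etale group scheme $\cA$ over $\cO_F$. We regard its ramification subgroups as subgroups of $\cA(\cO_\Omega)$.

The lower subgroup $\cA_i$ consists of the points which vanish modulo the ideal $\{z\in\cO_\Omega\mid v(z)\geq i\}$. For the upper subgroup, embed $\cA_{\cO_\Omega}$ as a closed subscheme of an affine space $\mathbb{A}^h$ over $\cO_\Omega$, with ideal $I$. Then $\cA^j$ consists of the points which lie in the same connected component as the zero section in the affinoid
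\[
\{z\in\cO_\Omega^h\mid v(f(z))\geq j\text{ for all }f\in I\}.
\]
Adjoining a coordinate to the embedding multiplies this affinoid by a closed disc, so $\cA^j$ is independent of the embedding. An embedding defined over $\cO_F$ gives the definition of \cite{AM} by geometric connected components. We use the following properties.
\begin{enumerate}
\item[(R1)] Both filtrations depend only on $\cA_{\cO_\Omega}$ and $v$.
\item[(R2)] Homomorphisms preserve both filtrations.
\item[(R3)] If $\cB\to\cA$ is a closed immersion, then $\cB_i$ is the inverse image of $\cA_i$. If $\cA\to\cB$ is faithfully flat, then $\cB^j$ is the image of $\cA^j$.
\end{enumerate}
The last assertion is \cite[Lemme 2.3.2]{AM}, which holds in either characteristic (see also \cite[Section 1]{Ti12}). The others follow from the definitions. We also need a well-known computation (\cite[Lemme 5]{Fa}).

\begin{lem}\label{jumps}
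Suppose that $\cA=\Spec(\cO_F[X]/(X^p-\varpi^{n(p-1)}X))$ for an integer $n\geq 0$, with zero section $X=0$. Then $\cA_i\neq 0$ if and only if $i\leq n$, and $\cA^j\neq 0$ if and only if $j\leq pn$.
\end{lem}
\begin{proof}
The difference of two distinct roots of the polynomial has valuation $n$, which gives the first assertion. The affinoid above is defined by $\sum_\alpha v(z-\alpha)\geq j$, where $\alpha$ runs through the roots. For $j\leq pn$ it is the disc $v(z)\geq j/p$. For $j>pn$ it is the disjoint union of the $p$ discs $v(z-\alpha)\geq j-(p-1)n$.
\end{proof}

\section{The period lattice and base change}\label{lattice}

Let $\SGm$ be an object of $\ModSGf$, and put $\cG=\cG(\SGm)$ and $V=\cG(\okbar)=T(\SGm)$. Evaluation defines an $R$-linear map
\[
\iota:R\otimes_{\SG_1}\SGm\to\Hom(V,R),\qquad\iota(1\otimes m)(x)=x(m).
\]
It commutes with $\phi$, which acts on the target through $R$. We call its image $\Lambda(\cG)$ the period lattice. The following estimate is standard.

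\begin{lem}\label{bound}
The map $\iota$ is injective and $\Lambda(\cG)$ contains $\Hom(V,\fra)$.
\end{lem}
\begin{proof}
For a basis $x_1,\ldots,x_d$ of $V$, the matrix of $\iota$ is $Z=(x_r(m_s))_{r,s}$, and $\phi(Z)=ZA$. Suppose that $cZ=0$ for a non-zero row vector $c$ over $\Frac(R)$. Take $c$ with minimal support and with one entry equal to $1$. Since $\det A\neq 0$, we also have $\phi(c)Z=0$, and minimality gives $\phi(c)=c$. This contradicts the independence of the $x_r$ over $\bF_p$. Hence $\det Z\neq 0$.

Let $w$ be the least valuation of an entry of $Z^{-1}$. From $\phi(Z^{-1})=A^{-1}Z^{-1}$ we get $pw\geq w-e$, so $w\geq -e/(p-1)\geq -e$. Thus $u^eZ^{-1}$ has entries in $R$.
\end{proof}

Let $L$ be a finite extension of $K$ in $\Kbar$. Choose any uniformizer of $L$ and any compatible system of its $p$-power roots. The classification over $L$ then gives a second lattice $\Lambda(\cG_{\oel})$ in the same module $\Hom(V,R)$.

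\begin{prop}\label{BC}
We have $\Lambda(\cG_{\oel})=\Lambda(\cG)$.
\end{prop}
\begin{proof}
By Lemma \ref{bound}, it suffices to show that the two lattices have the same image in $\Hom(V,R/\fra)$.

The $p$-th power of the ideal $\fra/\fra^p$ of $R/\fra^p$ is zero, so this ideal has divided powers with $\gamma_l=0$ for $l\geq p$. The reduction map $W(R)\to R/\fra^p$ sends $\Ker(\theta)$ into it, and therefore extends to $\Acrys$. Composing with $\phi^{-1}:R/\fra^p\to R/\fra$, we obtain a surjective ring homomorphism
\[
\kappa:\Acrys\to R/\fra
\]
such that $\kappa\circ\phi$ is the reduction map on $W(R)$. It depends only on $\Kbar$.

Write $\cG$ as the kernel of an isogeny $\Gamma\to\Gamma'$, and lift each $x\in V$ to an element $t_x\in T_p\Gamma$, which is unique modulo $p$. Define
\[
\rho:D(\Gamma)\to\Hom(V,R/\fra),\qquad\rho(\delta)(x)=\kappa(t_x^*(\delta)).
\]
By (\ref{eps1}) and (\ref{eps2}), we have $\rho(a\otimes m)(x)=\kappa(a)\,x(\bar m)$ in $R/\fra$ for $a\in\Acrys$ and $m\in\SGm^*(\Gamma)$. Hence the image of $\Lambda(\cG)$ in $\Hom(V,R/\fra)$ is $\Img(\rho)$. Now $\rho$ depends only on $\Gamma_{\oc}$ and $V$. The same computation over $L$, with the isogeny $\Gamma_{\oel}\to\Gamma'_{\oel}$, therefore shows that the image of $\Lambda(\cG_{\oel})$ is also $\Img(\rho)$.
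\end{proof}

\section{Comparison of the filtrations}\label{compare}

\subsection{Group schemes of order $p$}

Put $N=\lfloor e/(p-1)\rfloor$. For an integer $n\geq 0$, let $\SGn_n$ be the ideal $u^n\SG_1$ with the $p$-th power map. The cokernel of the linearization is isomorphic to $\SG_1/(u^{n(p-1)})$. Hence these $\phi$-modules are pairwise non-isomorphic, and $\SGn_n$ lies in $\ModSGf$ exactly when $n\leq N$. In that case $T(\SGn_n)$ is generated by the inclusion $\SGn_n\to R$, which is fixed by $G_{K_\infty}$, and $\cH(\SGn_n)$ is defined by $X^p=u^{n(p-1)}X$.

By Oort and Tate (\cite[Theorem 2]{OT}), the finite flat group schemes of order $p$ over $\okey$ are classified by the divisors $a$ of $p$ in $\okey$, taken modulo $(\okey^\times)^{p-1}$. The one attached to $a$ has equation $X^p=aX$ and zero section $X=0$. Its generic fiber is constant if and only if $a$ is a $(p-1)$-st power. Thus those with constant generic fiber are $\cC_0,\ldots,\cC_N$, where $\cC_n$ is attached to $a=\pi^{n(p-1)}$.

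\begin{lem}\label{rankone}
For $0\leq n\leq N$, we have $\cG(\SGn_n)\simeq\cC_n$.
\end{lem}
\begin{proof}
The group $G_K$ acts on $\cG(\SGn_n)(\okbar)$ by a character of order prime to $p$ which is trivial on $G_{K_\infty}$. Finite subextensions of $K_\infty/K$ have $p$-power degree, so the character is trivial. Hence $\cG(\SGn_n)\simeq\cC_{\sigma(n)}$ for a map $\sigma$ from $\{0,\ldots,N\}$ to itself, which is injective because $\cG(-)$ is an anti-equivalence.

For $n<N$, the inclusion $\SGn_{n+1}\subseteq\SGn_n$ gives a homomorphism $\cC_{\sigma(n)}\to\cC_{\sigma(n+1)}$ which is bijective on $\okbar$-points. By (R2) and Lemma \ref{jumps}, this forces $\sigma(n)\leq\sigma(n+1)$. So $\sigma$ is strictly increasing, and it must be the identity.
\end{proof}

\subsection{The case of a constant generic fiber}

\begin{prop}\label{const}
Theorem \ref{main} holds if $G_K$ acts trivially on $V=\cG(\SGm)(\okbar)$.
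\end{prop}
\begin{proof}
Let $\cF(-)$ be either of the functors $\cG(-)$ and $\cH(-)$. We claim the following, where $n$ ranges over $\{0,\ldots,N\}$.
\begin{enumerate}
\item[(a)] A non-zero $x\in V$ lies in $\cF(\SGm)_i$ if and only if $x\in\Img(T(f))$ for some morphism $f:\SGm\to\SGn_n$ with $n\geq i$.
\item[(b)] A hyperplane $V'\subseteq V$ contains $\cF(\SGm)^j$ if and only if $V'=\Ker(T(g))$ for some morphism $g:\SGn_n\to\SGm$ with $pn<j$.
\end{enumerate}
These criteria do not involve $\cF$, and a subspace of $V$ is the intersection of the hyperplanes containing it. So the claim implies the proposition.

By Lemmas \ref{jumps} and \ref{rankone}, for either functor, $\cF(\SGn_n)_i$ is the whole group exactly when $n\geq i$, and $\cF(\SGn_n)^j$ is zero exactly when $pn<j$. The ``if'' parts now follow from (R2). For the converses, it suffices to find for each $x$ and each $V'$
\begin{itemize}
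\item a morphism $f:\SGm\to\SGn_n$ with $x\in\Img(T(f))$ such that $\cF(f)$ is a closed immersion,
\item a morphism $g:\SGn_n\to\SGm$ with $\Ker(T(g))=V'$ such that $\cF(g)$ is faithfully flat,
\end{itemize}
each for some $n\leq N$. Indeed, (R3) then gives the required inequality for $n$.

First let $\cF=\cG$. Take the scheme-theoretic closure of $\bF_px$ in $\cG(\SGm)$, and the quotient of $\cG(\SGm)$ by the closure of $V'$. Both are finite flat of order $p$ with constant generic fiber, so each is of the form $\cG(\SGn_n)$ by Lemma \ref{rankone}. Since $\cG(-)$ is full, the inclusion and the projection come from morphisms $f$ and $g$.

Next let $\cF=\cH$. The group $G_\cX$ acts trivially on $V=T(\SGm)$, so every element of $V$ maps $\SGm$ into $\SG_1$. In particular $x(\SGm)=\SGn_n$ for some $n$, and $n\leq N$ because $\SGn_n$ is a quotient of $\SGm$. We take for $f$ the surjection $x:\SGm\to\SGn_n$.

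To construct $g$, write $V'=\Ker(\chi)$ with $\chi:V\to\bF_p$. By Lemma \ref{bound}, evaluation makes $\SGm$ a $\phi$-stable submodule of full rank of $\Hom(V,\SG_1)$. Then $\SGm\cap\SG_1\chi=\SGn_n\chi$ for some $n\geq 0$. This submodule is saturated in $\SGm$, so $m_1=u^n\chi$ extends to a basis of $\SGm$. In this basis, the first column of $A$ has entries $u^{n(p-1)},0,\ldots,0$, and the integrality of $u^eA^{-1}$ gives $n\leq N$. Define $g(y)=y\chi$ for $y\in\SGn_n$. Then $\Ker(T(g))=V'$. By (\ref{eqH}), the affine algebra of $\cH(\SGm)$ is free over the algebra $\SG_1[X_1]/(X_1^p-u^{n(p-1)}X_1)$ of $\cH(\SGn_n)$, with basis the monomials in $X_2,\ldots,X_d$ whose exponents are all less than $p$. Hence $\cH(g)$ is faithfully flat.
\end{proof}

\subsection{Proof of the main theorem}

Let $\SGm$ be arbitrary, and put $\cG=\cG(\SGm)$ and $V=\cG(\okbar)$. Choose a finite extension $L/K$ such that $G_L$ acts trivially on $V$, and let $\SGm'$ be the Kisin module of $\cG_{\oel}$ for some choice of a uniformizer of $L$ and of its roots. Each of the four group schemes
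\[
\cG,\qquad\cG_{\oel},\qquad\cH(\SGm'),\qquad\cH(\SGm)
\]
has $V$ as its group of points, the last two by way of $\varepsilon$. We index all their filtrations by the valuations of $\bC$ and $\Frac(R)$ for which $\pi$ and $\upi$ have value one. For the middle two, this divides the usual indices by the same number, the ramification index of $L/K$.

The first two group schemes define the same filtrations on $V$ by (R1). So do the middle two, by Proposition \ref{const} applied over $L$. Finally, by Lemma \ref{bound} and Proposition \ref{BC}, the base changes of the last two to $R$ both represent the functor
\[
B\mapsto\Hom_{R,\phi}(\Lambda(\cG),B)
\]
on $R$-algebras, and in both cases $x\in V$ is the $R$-point given by evaluation at $x$. By (R1) with $\Omega=\Frac(R)$, they also define the same filtrations on $V$. This proves Theorem \ref{main}. \qed

\begin{rmk}
The assumption $p>2$ was used only to quote Theorem \ref{BK}. For $p=2$, that statement holds by \cite[Theorem 4.1, Proposition 4.2 and Corollary 4.3]{Kim}, the formula (\ref{eps1}) being verified in \cite[Section 2]{Ha14}. With this input, the same proof gives Theorem \ref{main} for $p=2$, a case first obtained in \cite{Ha14}.
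\end{rmk}

\end{document}
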